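\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A power saving for $S$-units in dynamical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a rational self-map of a quasiprojective variety in characteristic zero, let $f$ be a rational function, and let $G$ be a finitely generated multiplicative group. Bell, Chen and Hossain proved that the times $n$ with $f(\varphi^n(x_0))\in G$ form finitely many arithmetic progressions, apart from an exceptional set of Banach density zero. We show that the exceptional set has $O(N^{1-\delta})$ elements up to $N$, for some $\delta>0$, whenever $\varphi$ is \'etale or, more generally, the orbit has \'etale reduction at one prime. For dense orbits of this kind under cohomologically hyperbolic maps over $\Qb$ we obtain $O(\log N)$. For arbitrary rational maps we save an iterated logarithm, uniformly over all intervals.
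\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a quasiprojective variety over a field $K$ of characteristic zero, let $\varphi:X\dashrightarrow X$ be a rational map, and let $f$ be a rational function on $X$. Suppose that the orbit $x_n:=\varphi^n(x_0)$ of a point $x_0\in X(K)$ is defined and that $f$ is regular at each $x_n$. The values $a_n:=f(x_n)$ form a \emph{dynamical sequence}. Linear recurrences and, after a shift, the coefficients of $D$-finite power series are examples. Given a finitely generated group $G\le K^*$ of rank $r$, we study the set
\[ \cN:=\{n\ge 0 : a_n\in G\}. \]
This notation is in force throughout the paper.

Bell, Chen and Hossain \cite[Theorem 1.1]{BCH} proved that $\cN$ is the union of an eventually periodic set and a set of Banach density zero. Bell and Ghioca extended this to positive characteristic \cite{BG1} and to subgroups of semiabelian varieties \cite{BG2}, with the same conclusion. For trivial $G$ the theorem is the weak form of the Dynamical Mordell--Lang Conjecture \cite{BGT2}, and if moreover $\varphi$ is \'etale then the exceptional set is finite \cite{BGT1}. For infinite $G$ there are strong finiteness theorems on the projective line \cite{BOSS}, and Huang and Xie \cite{HX} have recently proved finiteness results for runs of consecutive integral points in orbits on $\mathbb{P}^2$. In arbitrary dimension we know of no earlier estimate better than $o(N)$ for the number of exceptional $n\le N$, even for polynomial automorphisms.

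We obtain a power saving for the orbits to which the $p$-adic method of \cite{BGT1} applies. Embed a finitely generated field of definition of $X,\varphi,f,x_0$ in a finite extension $\mathbb{F}$ of $\Q_p$, with ring of integers $\cO$, and allow $X$ to be replaced by an invariant locally closed subvariety containing the orbit. We say that the orbit has \emph{\'etale reduction} if, for some such choices, there are a smooth model $\mathcal X$ of $X$ over $\cO$ and an open subscheme $\mathcal U$ such that $\varphi$ extends to an \'etale morphism $\mathcal U\to\mathcal X$ and $x_n\in\mathcal U(\cO)$ for all large $n$. Our main result is as follows.

\begin{thm}\label{thm:main}
Suppose that $\varphi$ is an \'etale endomorphism of $X$ or, more generally, that the orbit of $x_0$ has \'etale reduction. Then there is $\delta>0$ such that $\cN$ is the union of an eventually periodic set and a set $\cE$ with
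\[ \#(\cE\cap[0,N])=O(N^{1-\delta}). \]
\end{thm}

The theorem covers every orbit of every automorphism, and it assumes nothing about the growth of degrees or heights. By work of Amerik \cite{Am}, it also applies to any dominant rational self-map over $\Qb$, for all starting points in a nonempty $p$-adic open set. With no hypothesis at all we have a weaker rate, which still sharpens the theorem of \cite{BCH} in its full generality.

\begin{thm}\label{thm:general}
Let $\varphi$ be any rational map and let $d=\dim X$. Then $\cN$ is the union of an eventually periodic set and a set $\cE$ that has $O(N/\log^{(d+1)}N)$ elements in every interval of length $N$, as $N\to\infty$. Here $\log^{(k)}$ is the $k$-fold iterated logarithm, and the implied constant depends on $G$ only through its rank.
\end{thm}

In the other direction, more can be said when heights are known to grow quickly. Recall that a dominant rational map is \emph{cohomologically hyperbolic} if one of its dynamical degrees exceeds all the others. Endomorphisms of $\mathbb{P}^d$ of degree at least two are examples.

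\begin{thm}\label{thm:hyp}
Suppose that $K=\Qb$, that $X$ is irreducible, that $\varphi$ is cohomologically hyperbolic, and that the orbit of $x_0$ is Zariski dense and has \'etale reduction. Then Theorem \ref{thm:main} holds with the bound $O(\log N)$.
\end{thm}

The best general bound one could hope for is $O((\log N)^r)$. It is attained by $a_n=n+1$ when $G$ is generated by $r$ primes, and for $r=0$ it contains the Dynamical Mordell--Lang Conjecture. We do not prove this bound, even for \'etale maps, and we do not obtain a power saving for all rational maps. Our $\delta$ depends on the data.

The proof of Theorem \ref{thm:main} has two parts. If many elements of $\cN$ are close together, then the corresponding point of a certain quotient system has unusually small height. If this happens often, then a transcendence argument approximates the $p$-adic logarithm of the sequence by rational functions, so closely as to contradict the lower bounds for linear forms in logarithms. The approximation first appears only after applying a difference operator that depends on $N$, and we use a sieve to remove this dependence.

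\subsection{Conventions}
As in \cite{BCH}, an \emph{eventually periodic} set is a finite union of arithmetic progressions, singletons being allowed. We may assume that $K$ is algebraically closed. We write $h$ for the logarithmic Weil height, and $|c|$ for the largest absolute value of an entry of an integer vector or polynomial $c$. The \emph{size} of a nonzero $c\in\Z[t]$ is $\deg c+\log|c|$. The letter $C$ denotes constants that depend only on the data and may change from line to line.

\subsection{Organization}
In \S\ref{sec:dep} we isolate the source of the arithmetic progressions and prove Theorem \ref{thm:general}. In \S\ref{sec:padic} we interpolate the orbit and reduce to $\Qb$. The height bound and Theorem \ref{thm:hyp} are proved in \S\ref{sec:height}, the sieve estimate in \S\ref{sec:sieve}, and Theorem \ref{thm:main} in \S\ref{sec:proof}.

\section{Multiplicative dependence and a general bound}\label{sec:dep}

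In this section $\varphi$ is arbitrary. To \emph{pass to a progression} is to replace $(\varphi,x_0)$ by $(\varphi^a,x_b)$. In all three theorems we may treat separately finitely many progressions that cover the large integers. As in \cite[\S4]{BCH}, we may therefore assume that the closure of the orbit is irreducible and of positive dimension, and we replace $X$ by this closure. Then $\varphi$ is dominant, the $x_n$ are distinct, and $\{x_{an+b}:n\ge0\}$ is dense for all $a\ge1$ and $b\ge 0$.

Put $f_i:=f\circ\varphi^i$, and for $c=\sum c_iT^i\in\Z[T]$ put $f^c:=\prod f_i^{c_i}$. We call the system \emph{toric} if $f=0$ or if $f^c$ is constant for some $c\ne0$.

\begin{lemma}[\cite{BCH}]\label{lem:toric}
If the system is toric, then $\cN$ is eventually periodic. If also $f\neq0$, then all the $a_n$ lie in a finitely generated subgroup of $K^*$.
\end{lemma}
\begin{proof}
Let $f\ne0$. Since $\varphi$ is dominant and $K$ is algebraically closed, we can take $c$ primitive with $c(0)\ne0$. The zeros of $(a_n)$ have Banach density zero by \cite{BGT2}. Both claims are now given by \cite[Lemma 4.2]{BCH} and its proof.
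\end{proof}

For a non-toric system we shall bound the whole of $\cN$.

\begin{lemma}\label{lem:pattern}
Let $k,B\ge1$ be integers, let $H=4kB$, and let $A$ be a set of at least $N/B$ elements in an interval of $N\ge H$ integers. Then there are $0=i_0<i_1<\dots<i_k\le H$ such that $n+i_0,\dots,n+i_k\in A$ for at least $N/(2BH^k)$ integers $n$.
\end{lemma}
\begin{proof}
List $A$ as $n_1<n_2<\cdots$. As $\sum_j(n_{j+k}-n_j)\le kN$, at most $N/(4B)$ indices $j$ have $n_{j+k}-n_j>H$. For at most $k\le N/(4B)$ indices, $n_{j+k}$ does not exist. Apply the pigeonhole principle to the rest.
\end{proof}

The next lemma makes explicit the B\'ezout argument sketched by Bell, Ghioca and Tucker in \cite[\S4]{BGT2}. We fix an embedding of $X$ in a projective space, with closure $\overline X$, and we write $\exp^{(e)}$ for the $e$-fold iterated exponential.

\begin{lemma}\label{lem:bezout}
Let $Z\subsetneq\overline X$ be an irreducible closed subvariety of dimension at most $e$ and degree at most $B$. If $x_n\in Z$ for at least $N/B$ values of $n$ in an interval of $N$ integers, then $N\le\exp^{(e)}(CB)$.
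\end{lemma}
\begin{proof}
For $e=0$ we have $N\le B$. Let $e\ge1$ and $N\ge4B$. By Lemma \ref{lem:pattern} there is $1\le i\le4B$ with $x_n,x_{n+i}\in Z$ for at least $N/(8B^2)$ values of $n$. Since progressions are dense, some $n'$ has $x_{n'}\in Z$ and $x_{n'+i}\notin Z$.

Finitely many tuples of forms suffice to represent $\varphi$ on its domain. Composing these, we represent $\varphi^i$ near $x_{n'}$ by forms of degree at most $\exp(CB)$. Substitute them in a form of degree at most $B$ that vanishes on $Z$ but not at $x_{n'+i}$. The resulting form is nonzero at $x_{n'}$ and vanishes at every $x_n$ with $x_{n+i}\in Z$. It cuts out on $Z$ components of dimension less than $e$ and total degree at most $\exp(CB)$. The induction hypothesis applies to one of them, with $\exp(CB)$ in place of $B$.
\end{proof}

\begin{prop}\label{prop:general}
Suppose that the system is not toric, and allow $G$ to be any group of finite rank $r$. Then $\cN$ has $O(N/\log^{(d+1)}N)$ elements in any interval of length $N$, with a constant depending on $G$ only through $r$. In particular, the nonzero $a_n$ generate a group of infinite rank.
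\end{prop}
\begin{proof}
Suppose that $\cN$ has at least $N/B$ elements in the interval, with $N\ge4dB$, and apply Lemma \ref{lem:pattern} with $k=d$. The functions $f_{i_0},\dots,f_{i_d}$ are quotients of forms of degree at most $\exp(CB)$. The forms of degree $D$ on $\overline X$ span a space of dimension $O(D^d)$, so a dimension count gives a nontrivial polynomial relation of degree at most $\exp(CB)$ among these $d+1$ functions.

Evaluate the relation at $x_n$, for $n$ as in the lemma, and take a minimal vanishing subsum. It has at least two terms. By \cite[Theorem 6.2]{AV}, an equation $\alpha_1y_1+\dots+\alpha_ty_t=1$ with $\alpha_j\in K^*$ has at most $(8t)^{4t^4(t+tr+1)}$ solutions in $G^t$ with no vanishing subsum. Hence $x_n$ satisfies one of at most $\exp^{(2)}(CB)$ equations $f^c=\gamma$, with $c\ne0$, each of degree at most $\exp(CB)$. None of them holds identically on $X$. Lemma \ref{lem:bezout}, applied to a component of one of these loci, gives $N\le\exp^{(d+1)}(CB)$. The last assertion follows because the zeros of $(a_n)$ have density zero.
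\end{proof}

Lemma \ref{lem:toric} and Proposition \ref{prop:general} together prove Theorem \ref{thm:general}.

\section{$p$-adic interpolation of orbits}\label{sec:padic}

In this section we reduce Theorem \ref{thm:main} to the following situation. We write $\log_p$ for the $p$-adic logarithm on $\C_p^*$ with $\log_pp=0$.

\begin{notn}\label{notn}
We assume the following.
\begin{enumerate}
\item $K=\Qb\subset\C_p$, $X$ is irreducible, every infinite subset of the orbit is Zariski dense, the system is not toric, and $1+p\in G$.
\item $X$ lies in a smooth variety in which the orbit has a $p$-adic neighbourhood $\mathbb B$, identified with a closed unit polydisc over $\C_p$. There are power series $g_1(t,z)$ and $g_2(t,z)$, convergent for $|t|_p\le p^3$ and $z\in\mathbb B$, such that for all $i,n\ge0$ we have $f_i=g_1(i,\cdot)/g_2(i,\cdot)$ on $X\cap\mathbb B$ and $g_1(i,x_n)g_2(i,x_n)\ne0$.
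\item The function $F(t):=g_1(t,x_0)/g_2(t,x_0)$, which satisfies $F(n)=a_n$, has the form $(t-t_0)^\mu F_0(t)$. Here $t_0\in\Z_p$, $\mu\in\Z$, and $\lambda:=\log_pF_0$ is a power series convergent for $|t|_p\le p^3$.
\end{enumerate}
\end{notn}

\begin{prop}\label{prop:red}
To prove Theorem \ref{thm:main}, it is enough to show that under Notation \ref{notn} we have $\#(\cN\cap[0,N])=O(N^{1-\delta})$ for some $\delta>0$.
\end{prop}
\begin{proof}
An \'etale endomorphism restricts to \'etale endomorphisms of the smooth locus and of the reduced singular locus, so in the \'etale case we may take $X$ smooth. Spreading out over a finitely generated ring and embedding that ring in some $\Z_p$, as in \cite{BGT1}, shows that the orbit has \'etale reduction. We now assume \'etale reduction, and we replace $G$ by its intersection with the field of definition.

\emph{Interpolation.} We follow \cite{BGT1,Poo}. After passing to a progression, all the $x_n$ have the same reduction $\bar x$. Take \'etale coordinates $\xi$ at $\bar x$ and a uniformizer $\varpi$ of $\cO$, put $z=\xi/\varpi$, and let $\mathbb B$ be the polydisc $|z|_p\le1$. On $\mathbb B$ the map $\varphi$ is given by convergent series over $\cO$, which reduce modulo $\varpi$ to an invertible affine map. Passing to a further progression and centring $\xi$ at $x_0$, we may assume that
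\begin{equation}\label{eq:cong}
\varphi(z)\equiv z\pmod{p^5}.
\end{equation}
If $\Delta g:=g\circ\varphi-g$, then $p^{5j}$ divides $\Delta^jz$. So $\varphi^t(z):=\sum_j\binom tj\Delta^jz$ converges for $|t|_p\le p^3$, takes values in $\mathbb B$, and interpolates the iterates. By Strassmann's theorem, a closed set containing $x_n$ for infinitely many $n$ contains the whole orbit. In particular, the closure of the orbit is irreducible. By Lemma \ref{lem:toric} we may assume that the system on this closure is not toric. Write $f=g_1/g_2$ with $g_1,g_2$ regular at $\bar x$ and $g_2(x_0)\ne0$, and put $g_j(t,z):=g_j(\varphi^t(z))$.

\emph{Specialization.} This step is omitted if the data are already algebraic. Let $D=\dim\mathbb B$. By Proposition \ref{prop:general} we can choose multiplicatively independent terms $\alpha_1,\dots,\alpha_{D+2}$ of the sequence, at points where $g_2\neq0$. The model, the morphism, $x_0$, $\xi$, $g_1$ and $g_2$ are defined over a finitely generated ring $A\subseteq\cO$. Enlarge $A$ so that $A[1/p]^*$ contains $G$ and the values of $g_1,g_2$ at the chosen points, and so that $K_0:=\operatorname{Frac}A$ contains a number field $k$ that is dense in $\mathbb F$. Let $u=(u_1,\dots,u_e)$ be a transcendence basis of $K_0$. The radical in $K_0^*$ of a finitely generated subgroup is finitely generated (see the proof of \cite[Proposition 2.8]{BCH}). Hence there is a prime $\ell>[K_0:\Q(u)]+1$ such that the $\alpha_j$ are independent modulo $\ell$-th powers in $K_0^*$.

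By the implicit function theorem, each $u'\in k^e$ close enough to $u$ gives a homomorphism $\sigma:A\to\cO$ that has algebraic values and is congruent to the inclusion modulo $p^6$. Hilbert subsets of $k^e$ are dense in $\mathbb F^e$ \cite[Chapter 9]{Lang}. So we can choose $u'$ such that the $\sigma(\alpha_j)$ remain independent modulo $\ell$-th powers in the number field generated by $\sigma(A)$. This field has degree less than $\ell-1$ and so has no nontrivial $\ell$-th root of unity. Thus the $\sigma(\alpha_j)$ are multiplicatively independent.

The orbit and the Taylor coefficients of $\varphi$ in $\xi$ are defined over the localization of $A$ at $A\cap\varpi\cO$, to which $\sigma$ extends. Therefore \eqref{eq:cong} and the interpolation survive when we apply $\sigma$. The product $g_1g_2$ vanishes on the new orbit for only finitely many $n$. Beyond these, the new set $\cN$, formed with $\sigma(G)$, contains the old one. Suppose that the new system, started beyond these $n$, is toric. By \cite[Lemma 3.2]{BCH}, any $D+1$ rational functions on the orbit closure that take values in a finitely generated group on a dense set are multiplicatively dependent modulo constants. With Lemma \ref{lem:toric}, this shows that $\prod F(t+i)^{c_i}$ is constant for some $c\ne0$ of degree at most $D$. Then $F$ has no zero or pole in $\Z$, since the least one could not cancel in this product. So the $F(n)$ with $n\ge0$ generate a group of rank at most $D+1$, a contradiction. Discarding initial terms and enlarging $G$, we obtain (1) and (2).

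\emph{Zeros and poles.} Near each $t_0\in\Z_p$ we can write $F=(t-t_0)^\mu F_0$ with $\log_pF_0$ analytic. Hence (3) holds on the progression $n\equiv t_0\pmod{p^j}$ for large $j$. By compactness, finitely many such progressions cover all $n$, and passing to them preserves (1) and (2).
\end{proof}

For a power series $g=\sum\gamma_jt^j$ put $\|g\|_\rho:=\max_j|\gamma_j|_p\rho^j$. This norm is multiplicative, so it extends to quotients. For a power series, $\log\|g\|_\rho$ is a convex function of $\log\rho$, and Schwarz's lemma gives $\|g\|_{\rho'}\le(\rho'/\rho)^M\|g\|_\rho$ if $g$ has $M$ zeros in $|t|_p\le\rho'\le\rho$. We abbreviate $\|\cdot\|_{p^2}$ to $\|\cdot\|$, we let $T$ act by $(Tg)(t)=g(t+1)$, and we put
\[ \mathbb D:=\{\zeta\in\C_p:|\zeta-1|_p\le p^{-2}\}. \]
We need three standard facts.

\begin{lemma}\label{lem:padic}
\begin{enumerate}
\item[(a)] If $q\in\C_p[T]$ has no root in $\mathbb D$, then $\|q(T)u\|=|q(1)|_p\|u\|$ for every quotient $u$ of series convergent on $|t|_p\le p^2$.
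\item[(b)] A nonzero polynomial with $k\le m+1$ terms, whose exponents are all divisible by $p^m$, has at most $k-1$ roots in $\mathbb D$, counted with multiplicity.
\item[(c)] Let $\Theta(t,w)$ be a power series convergent on a closed unit polydisc. There is $k$ such that, for each $w$, the function $\Theta(\cdot,w)$ is zero or has fewer than $k$ zeros in $\Z_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\|(T-1)u\|\le p^{-2}\|u\|$ for series, and hence for quotients. So $\|(T-\zeta)u\|=|1-\zeta|_p\|u\|$ for $\zeta\notin\mathbb D$. Now factor $q$.

(b) Write $c(\exp w)=\sum_ju_j(p^mw)^j/j!$, where $u_j=\sum_ic_i(i/p^m)^j$ and $|w|_p\le p^{-2}$. The $u_j$ satisfy a monic integral recurrence of order $k$, so $U:=\max_{j<k}|u_j|_p>0$ bounds them all. Let $\epsilon=p^{-m-2}$. Some term with $j<k$ has norm at least $U\epsilon^{k-1}$, while those with $j\ge k$ have norm at most $U(p\epsilon)^j<U\epsilon^{k-1}$. Weierstrass preparation gives the claim.

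(c) Write $\Theta=\sum\phi_i(w)t^i$. The Tate algebra is noetherian and its ideals are closed. By the open mapping theorem there is $j_0$ such that $\phi_i=\sum_{j\le j_0}\psi_{ij}\phi_j$, with $\psi_{ij}\to0$ as $i\to\infty$. So for all large $i$ and all $w$ we have $|\phi_i(w)|_p\le p^{-1}\max_{j\le j_0}|\phi_j(w)|_p$, and Strassmann's theorem applies.
\end{proof}

\section{Heights of points in orbits}\label{sec:height}

In this section we adopt Notation \ref{notn} and show that a cluster of elements of $\cN$ bounds a height. One must first remove factors such as $2^{2^n}$ from the sequence, since they can have large height without affecting membership in $G$.

\subsection{A quotient system}
For a polynomial $c=\sum c_iT^i$ put $\omega(c):=\sum c_i\,df_i/f_i$, so that $\omega(Tc)=\varphi^*\omega(c)$. For $U\subseteq\Q[T]$ let $\Omega(U)$ be the $\Qb(X)$-span of $\omega(U)$. Among the spaces $\Omega(I)$, with $I$ a nonzero ideal, choose one, $\Omega_0$, of least dimension $d_0$. As the system is not toric, $d_0\ge1$. Since $\varphi^*\Omega_0\subseteq\Omega_0$, the set $\{c\in\Q[T]:\omega(c)\in\Omega_0\}$ is a nonzero ideal. Let $\chi\in\Z[T]$ be a primitive generator of it, and put
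\[ m:=\deg\chi,\qquad b_i:=f^{T^i\chi}. \]

Choose $s$ such that $b_0,\dots,b_{s-1}$ generate the field $\Qb(b_0,b_1,\dots)$. Let $Y\subseteq\mathbb A^s$ be the closure of the image of $\pi:=(b_0,\dots,b_{s-1})$, and let $y_n:=\pi(x_n)$. Then $\dim Y=d_0$, and $\pi\circ\varphi=\psi\circ\pi$ for a dominant map $\psi:Y\dashrightarrow Y$. Fix rational functions defining $\psi$. After discarding finitely many terms, their denominators are nonzero at each $y_n$, and $X$ and $\pi:X\dashrightarrow Y$ are smooth at each $x_n$.

If $0\ne c\in\chi\Z[T]$, then $f^c$ is a monomial in the $b_i$ whose exponents are the coefficients of $c/\chi$. Iterating the formulas for $\psi$, we can write $f^c$ as a quotient of polynomials in the coordinates of $Y$ that are nonzero at every $y_n$ and have degree and logarithmic height at most $|c|\exp(C(1+\deg c))$. In particular,
\begin{equation}\label{eq:height}
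h(f^c(x_n))\le|c|\exp(C(1+\deg c))\,(1+h(y_n)).
\end{equation}

For $z\in X\cap\mathbb B$ and a tangent vector $v$ to $X$ at $z$, put
\[ u_{z,v}(t):=\frac{\partial_vg_1(t,z)}{g_1(t,z)}-\frac{\partial_vg_2(t,z)}{g_2(t,z)}. \]
Thus $u_{z,v}(i)=\omega(T^i)(v)$ whenever the denominators are nonzero at $t=i$.

\begin{lemma}\label{lem:roots}
All the roots of $\chi$ lie in $\mathbb D$.
\end{lemma}
\begin{proof}
Let $\chi_1\in\Qb[T]$ be the monic factor of $\chi$ containing the roots in $\mathbb D$. If $v\in\ker d\pi_{x_n}$, then $\chi(T)u_{x_n,v}$ vanishes at all integers $i\ge0$, and so identically. By Lemma \ref{lem:padic}(a), $\chi_1(T)u_{x_n,v}=0$. Thus $\omega(\chi_1)$ kills $\ker d\pi$ along a dense set, and so it lies in $\Omega_0$. In other words, the forms $df_i/f_i$ with $i\le\deg\chi_1$ are linearly dependent over $\Qb$ on the generic fibre of $\pi$. Such forms have integer residues and are determined by their residues on a smooth projective model, so they are dependent over $\Q$ on that fibre. By the definition of $\chi$, we get $\deg\chi_1\ge m$.
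\end{proof}

\begin{lemma}\label{lem:span}
Let $V_k$ be the $\Q$-span of $\chi,T\chi,\dots,T^{k-1}\chi$. Given $R$, if $k$ is large enough then every subspace $U\subseteq V_k$ of codimension at most $R$ has $\Omega(U)=\Omega_0$.
\end{lemma}
\begin{proof}
Let $\rho(R,k)$ be the least value of $\dim\Omega(U)$. It is nondecreasing in $k$ and nonincreasing in $R$. Let $\rho$ be the least value of $\lim_k\rho(R,k)$, attained at $R_0$. We must show that $\rho\ge d_0$. For large $k$ we have $\rho(R_0,k)=\rho(2R_0,k-1)=\rho$. Take $U\neq0$ attaining $\rho(R_0,k)$, and put $U':=\{c\in V_{k-1}:c,Tc\in U\}$. This has codimension at most $2R_0$ in $V_{k-1}$, so $\Omega(U')=\Omega(U)$. Hence $\Omega(TU)=\Omega(TU')\subseteq\Omega(U)$. The ideal generated by $U$ therefore has span $\Omega(U)$, and $\rho\ge d_0$ follows.
\end{proof}

\subsection{Curves through the orbit}
The \emph{rank} of a set of nonzero functions on an irreducible curve will mean the rank of the group they generate modulo constants. By taking residues, one sees that it is the dimension of the $\C_p$-span of their logarithmic differentials.

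We use the weak form of the conjecture on intersections with tori, due to Zilber and Poizat; see \cite[Theorem 4.6]{Kir}. It attaches to each algebraic family of subvarieties $W'$ of a torus $\mathcal H$ a finite set of proper subtori, with the following property. If $\mathcal C$ is a coset of any subtorus, then each component of $W'\cap\mathcal C$ of dimension greater than $\dim W'+\dim\mathcal C-\dim\mathcal H$ lies in a coset of a member of the finite set.

\begin{lemma}\label{lem:curves}
Given $R$, if $n$ is large enough then $\{b_i:i\ge0\}$ has rank greater than $R$ on every irreducible curve in $Y$ through $y_n$.
\end{lemma}
\begin{proof}
Take $k\ge s$ as in Lemma \ref{lem:span} for $R+d_0$. Let $W\subseteq\Gm^k$ be the closure of the image of $Y$ under $(b_0,\dots,b_{k-1})$, and let $w_n$ be the image of $y_n$. A curve violating the claim gives a curve in $W$ through $w_n$ that lies in a coset of dimension at most $R$. Whenever this curve lies in a coset of a subtorus $\mathcal H$ of dimension at least $R+d_0$, the theorem above applies to it, for the family $w^{-1}W\cap\mathcal H$ with $w\in\Gm^k$. Starting from $\Gm^k$ and repeating, we find a finite set of subtori $\mathcal H$ of dimension less than $R+d_0$, independent of $n$, such that the curve lies in a coset of one of them. By Lemma \ref{lem:span}, each map $W\to\Gm^k/\mathcal H$ is generically finite. It is therefore quasi-finite on a dense open set, which contains $w_n$ for large $n$. This is a contradiction.
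\end{proof}

\begin{lemma}\label{lem:uniform}
Given $R$, there is $k$ with the following property. If some $k$ of the functions $f_i$ have rank at most $R$ on an irreducible curve $Z\subseteq X$ through a point $x_n$, then $\{f_i:i\ge0\}$ has rank at most $R$ on $Z$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the series obtained by clearing the denominators in $\sum_{j=0}^R\gamma_ju_{z_j,v_j}(t)$, where the $\gamma_j,z_j,v_j$ are regarded as parameters in unit polydiscs. Take $k$ from Lemma \ref{lem:padic}(c).

Suppose that the forms $\omega(T^i)$, for $i$ in a set $I$ of $R+1$ indices, are independent on $Z$. Every $p$-adic neighbourhood of $x_n$ in $Z$ is infinite. So there are tangent vectors $(z_j,v_j)$ to $Z$, at points as close to $x_n$ as we like, for which the matrix $(u_{z_j,v_j}(i))_{i\in I,\,0\le j\le R}$ is invertible. In particular, we can keep the denominators nonzero on $I$ and at the $k$ given indices. By hypothesis, some nontrivial combination $\sum\gamma_ju_{z_j,v_j}$ vanishes at the $k$ given indices. After scaling the $\gamma_j$ and $v_j$, we see that it vanishes identically. This contradicts invertibility.
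\end{proof}

\subsection{The height bound}
The next argument is in the spirit of the bounded height theorems of Bombieri, Masser and Zannier \cite{BMZ} and of Habegger \cite{Hab}. We use the following consequence of the arithmetic B\'ezout inequality \cite[\S2]{KPS}: an isolated common zero of a bounded number of polynomials in $s$ variables, each of degree and logarithmic height at most $D$, has height $O(D^{s+1})$.

\begin{prop}\label{prop:gap}
There are $k_0$ and $C$ such that, for all large $n$ and all $H\ge1$, if $[n,n+H]$ contains $k_0$ elements of $\cN$ then $h(y_n)\le\exp(CH)$.
\end{prop}
\begin{proof}
Let $R=r(2s+3)$, and take $k_0>R+m$ as in Lemma \ref{lem:uniform} for $R+m$. Let $n+i_1,\dots,n+i_{k_0}$ be the given elements, and put $B=1+h(y_n)$. Divisibility by $\chi$ imposes $m$ linear conditions. By Cramer's rule there are $k_0-m$ linearly independent $c\in\chi\Z[T]$, supported on $\{i_1,\dots,i_{k_0}\}$, with $|c|\le\exp(CH)$.

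The corresponding numbers $f^c(x_n)$ lie in $G$. The coordinates of $g\in G$ in a fixed basis of $G$ modulo torsion are $O(h(g))$ \cite[Lemma 5.2]{BCH}. So by \eqref{eq:height} our numbers have coordinates at most $\exp(CH)B$. By Siegel's lemma, any $R+1$ of them satisfy a nontrivial multiplicative relation whose exponents are at most
\[ \exp(CH)B^{r/(R+1-r)}\le\exp(CH)B^{1/(2s+2)}. \]
The span of these relations meets each coordinate subspace of dimension $R+1$ nontrivially, so it has codimension at most $R$. We obtain $k_0-m-R$ linearly independent $c\in\chi\Z[T]$, supported on the same set, with $f^c(x_n)=1$ and $|c|\le\exp(CH)B^{1/(2s+2)}$.

Suppose that these equations $f^c=1$ hold on an irreducible curve $Z\subseteq Y$ through $y_n$. Since $\pi$ is smooth at $x_n$, some irreducible curve through $x_n$ dominates $Z$. On it, $f_{i_1},\dots,f_{i_{k_0}}$ have rank at most $R+m$. By Lemma \ref{lem:uniform} so do all the $f_i$, and hence all the $b_i$. For large $n$ this contradicts Lemma \ref{lem:curves}.

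So $y_n$ is an isolated solution of these equations on $Y$. Clearing denominators and applying the arithmetic B\'ezout inequality gives $B\le\exp(CH)B^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The proof of Proposition \ref{prop:red}, without specialization, reduces us to Notation \ref{notn}, with $\varphi$ replaced by an iterate. By the product formula for dynamical degrees, a positive-dimensional rational quotient of a cohomologically hyperbolic map is cohomologically hyperbolic \cite{DN}. This applies to $\psi$. Matsuzawa and Wang \cite{MW} show that, for such a map, an orbit meeting each proper closed set finitely often has lower arithmetic degree greater than $1$. Hence $h(y_n)\ge\alpha^n$ for some $\alpha>1$ and all large $n$. By Proposition \ref{prop:gap} there is $\epsilon>0$ such that $[n,(1+\epsilon)n]$ contains fewer than $k_0$ elements of $\cN$ for all large $n$. The bound $O(\log N)$ follows.
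\end{proof}

\section{Integer values of rational functions}\label{sec:sieve}

In this section we show that a rational function with many poles differing by integers rarely takes integer values. The proof combines Chebyshev's method with the large sieve and with the idea of Gallagher's larger sieve \cite{Gal}.

\begin{lemma}\label{lem:sieve}
Let $J$ exceed a suitable absolute constant, let $N\ge J^{100}$, and let $\cJ\subseteq\{0,\dots,J\}$ have at least $J^{3/4}$ elements. Let $P,Q\in\Z[t]$ be nonzero, of size at most $N^{1/100}$, and without common roots. Suppose that $Q(\rho+j)=0$ for some $\rho$ and all $j\in\cJ$. Then $P(n)/Q(n)\in\Z$ for at most $2NJ^{-1/5}$ integers $n\in[0,N]$.
\end{lemma}
\begin{proof}
Suppose not. Let $Q_1$ be the primitive minimal polynomial of $\rho$. After removing the $n$ within $2\sqrt N$ of a complex root of $Q_1$, we are left with a set $\mathcal B$ of at least $NJ^{-1/5}$ integers. The resultant $R\ne0$ of $P$ and $Q$ has $\log|R|\le N^{3/100}$. For $n\in\mathcal B$ and $j\in\cJ$ we have
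\[ Q_1(n-j)\mid Q(n)\mid R,\qquad \log|Q_1(n-j)|\ge\tfrac12\deg Q_1\cdot\log N. \]

Choose $n\in\mathcal B$ and $j\in\cJ$ uniformly and independently. Let $\sigma_q$ and $\tau_q$ be their distributions modulo $q$, and let $w_q$ be the largest probability with which $n-j$ lies in a single class modulo $q$. For a prime $\ell$ and an integer $u$, Gauss's lemma gives $v_\ell(Q_1(u))=\sum_{\rho'}\max(0,v_\ell(u-\rho'))$, summed over the roots of $Q_1$ in $\overline{\Q}_\ell$. For $i\ge1$, the condition $v_\ell(u-\rho')>i-1$ confines $u$ to one class modulo $\ell^i$ and forces $\ell^i\mid Q_1(u)$. Taking expectations at $u=n-j$, we get
\begin{equation}\label{eq:cheb}
\tfrac12\log N\le\sum_{q\mid R}\Lambda(q)w_q,
\end{equation}
where $\Lambda$ is von Mangoldt's function. We split the sum into four parts.

For $q\le\sqrt J$ we use $w_q\le\|\sigma_q\|_2\|\tau_q\|_2$. Now $\|\sigma_q\|_2^2$ is the probability that $q$ divides the difference of two independent elements of $\mathcal B$. Hence $\sum_{q\le\sqrt J}\Lambda(q)\|\sigma_q\|_2^2\le\log N+O(1)$, and the corresponding sum for $\tau_q$ is at most $\log J+O(1)$. By Cauchy--Schwarz, these $q$ contribute at most $\frac1{10}\log N+O(1)$.

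For all $q$ we have $w_q\le J^{1/5}(1/q+1/N)$. So the $q>\sqrt N$ contribute $O(J^{1/5}N^{-1/2}\log|R|)=O(1)$. The prime powers in $(\sqrt J,\sqrt N]$ that are not prime contribute $O(J^{1/5}J^{-1/4})=O(1)$.

For primes $\ell\in(\sqrt J,\sqrt N]$ we have $\|\tau_\ell\|_2^2\le\max\tau_\ell\le2J^{-1/4}$, and
\[ w_\ell\le1/\ell+\|\sigma_\ell-1/\ell\|_2\,\|\tau_\ell\|_2. \]
By Mertens' theorem, $\sum_{\ell\mid R}(\log\ell)/\ell\le\frac3{100}\log N+O(1)$. The large sieve \cite{Mon} gives
\[ \sum_{\ell\le\sqrt N}\ell\,\|\sigma_\ell-1/\ell\|_2^2\le3N/\#\mathcal B\le3J^{1/5}. \]
By Cauchy--Schwarz, the second terms therefore contribute $O(J^{-1/40}\log N)$.

In total, the right side of \eqref{eq:cheb} is at most $(0.13+O(J^{-1/40}))\log N+O(1)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep Notation \ref{notn} and the objects of \S\ref{sec:height}. Let $\theta=(\theta_1,\dots,\theta_\nu)$ be a basis of the free abelian group $\log_pG$; here $\nu\ge1$. The system with $f^\chi$ in place of $f$ is not toric, and the kernel of $\log_p$ has rank one. So by Proposition \ref{prop:general} we can fix $n_*$ such that $\theta_0:=\log_pf^\chi(x_{n_*})$ is not in the $\Q$-span of $\theta$. The $p$-adic theory of linear forms in logarithms \cite{Yu} gives a constant $C_0$ with
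\begin{equation}\label{eq:baker}
|v_0\theta_0+\dots+v_\nu\theta_\nu|_p\ge(2|v|)^{-C_0}\qquad\text{for all }0\ne v\in\Z^{\nu+1}.
\end{equation}

Suppose that $\#(\cN\cap[0,N])\ge N^{1-\delta}$, where $\delta$ is sufficiently small and $N$ is sufficiently large in terms of $\delta$. We shall derive a contradiction. Call a quantity \emph{small} if it is at most $N^{C\delta}$, and a set \emph{large} if it has at least $N^{1-C\delta}$ elements, where $C$ is independent of $\delta$ and $N$. The argument has a bounded number of steps, so $\delta$ can be chosen after all these constants. A rational function has \emph{small size} if it is a quotient of integer polynomials of small size. By Gelfond's inequality, its numerator and denominator in lowest terms then have small size too.

Apply Lemma \ref{lem:pattern} with $k=\max(k_0,m)$ to a most popular class of $\cN\cap[0,N]$ modulo $p^m$, and then apply Proposition \ref{prop:gap}. We obtain a small $H\ge N^\delta$, multiples $0=i_0<\dots<i_m\le H$ of $p^m$, and a large set $\cA\subseteq[0,N]$ such that
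\begin{equation}\label{eq:A}
n+i_0,\dots,n+i_m\in\cN\quad\text{and}\quad h(y_n)\le\exp(CH)\qquad\text{for all }n\in\cA.
\end{equation}

Call a nonzero $c\in\chi\Z[T]$ \emph{frequent} if it has small size and at most $m+1$ terms, and if $f^c(x_n)\in G$ for all $n$ in a large set $\cA_c\subseteq\cA$. By Cramer's rule, any $m+1$ small exponents support a nonzero multiple of $\chi$ of small size. In particular, there is a frequent polynomial supported on $\{i_0,\dots,i_m\}$.

\subsection{Approximation by rational functions}
The first step is an extrapolation of the kind used by Gelfond and Baker.

\begin{lemma}\label{lem:approx}
We have $\mu=0$. Moreover, there is $\eta>0$, independent of $\delta$ and $N$, such that for each frequent $c$ there is $\bE_c\in\Q(t)^\nu$, with entries of small size, satisfying
\begin{equation}\label{eq:approx}
\|c(T)\lambda-\theta\cdot\bE_c\|\le\exp(-N^{\eta/2}).
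\end{equation}
Furthermore, $\bE_c(n)\in\Z^\nu$ for all but a small number of $n\in\cA_c$.
\end{lemma}
\begin{proof}
Let $c$ be frequent and put $\lambda_c(t):=\sum c_i\log_pF(t+i)$. By \eqref{eq:height} and \eqref{eq:A}, there is a small integer $L\ge1$ such that for $n\in\cA_c$ we have
\[ \lambda_c(n)=\theta\cdot\bv(n),\qquad\bv(n)\in\Z^\nu,\quad|\bv(n)|\le\exp L. \]
Let $\eta\le1/8$ be chosen below, and take $j$ with $N^{1-\eta}\le p^j<pN^{1-\eta}$. Ignore the $O(N^{3/4})$ integers $n$ with $|n+i-t_0|_p<N^{-1/4}$ for some exponent $i$ of $c$. Among the other elements of $\cA_c$ there are $M\ge N^{2\eta/3}$ in one class modulo $p^j$. Let $n_1$ be the least of them and put $t=n_1+p^ju$, so that these $M$ points have $u\in\Z\cap[0,N^\eta]$. On the disc $|u|_p\le N^{1/2}$ we have $|t-n_1|_p\le N^{-3/8}$. Hence $\lambda_c$ is given there by a power series of norm $O(1)$.

\emph{The auxiliary function.} We seek $Q\in\Z[u]$ and $\bP\in\Z[u]^\nu$, of degree less than $2\nu L$ and not all zero, with $Q\bv=\bP$ at $(2\nu+1)L$ of our $M$ points. There are $(2\nu^2+2\nu)L$ unknowns and $(2\nu^2+\nu)L$ equations, with coefficients at most $N^{2\nu\eta L}\exp L$. Siegel's lemma gives a solution whose coefficients, and also the vectors $Q\bv-\bP$ at all $M$ points, are at most $N^{C_1\eta L}$, where $C_1$ depends only on $\nu$. We have $Q\ne0$, since otherwise $\bP$ would have too many zeros.

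Put $\Phi:=Q\lambda_c-\theta\cdot\bP$. It is $O(N^{\nu L})$ on $|u|_p\le N^{1/2}$, so by Schwarz's lemma it is $O(N^{-L/2})$ on $|u|_p\le1$. At each of the $M$ points its value is $\theta\cdot(Q\bv-\bP)$. Fix $\eta\le1/(4C_0C_1)$. Then \eqref{eq:baker} shows that $\Phi$ vanishes at all $M$ points.

Return to the variable $t$ and multiply by a power of $p$, so that $Q$ and $\bP$ become integer polynomials in $t$ of small size. Put $\bE_c:=\bP/Q$.

\emph{The case $\mu\ne0$.} Let $\Pi:=\prod_{c_i\ne0}(t+i-t_0)$ and
\[ \Psi:=\Pi\,(Q\Phi'-Q'\Phi)=\Pi\,Q^2\Big(\sum_i\frac{\mu c_i}{t+i-t_0}+c(T)\lambda'-\theta\cdot\bE_c'\Big). \]
The right side is a power series on $|t|_p\le p^3$, and $\log\|\Psi\|_{p^3}$ is small. By Schwarz's lemma applied to $\Phi$, we have $\Psi=O(p^jN^{-M/2})$ on $|t-n_1|_p\le p^{-j}$. Convexity, for the radii $p^{-j}$, $1$ and $p^3$ about $n_1$, now gives $\|\Psi\|_1\le p^{-M/2}$.

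Fix an exponent $i$ of $c$ and a radius $\epsilon\in(\frac1{2N},\frac1N)$ outside $p^{\Q}$. Expand the last factor of $\Psi$ as a Laurent series in $t+i-t_0$, on a thin annulus around this radius. The other points $t_0-i'$ are at distance more than $1/N$ from the centre, and a derivative has no residue. So the coefficient of $(t+i-t_0)^{-1}$ is $\mu c_i$. Looking at this coefficient and at the leading coefficient of $\Pi Q^2$, we see that the norm of $\Psi$ at radius $\epsilon$ about $t_0-i$ is at least $\exp(-L')$ with $L'$ small. This contradicts $\|\Psi\|_1\le p^{-M/2}$. As a frequent polynomial exists, $\mu=0$.

\emph{The case $\mu=0$.} Now $\lambda_c=c(T)\lambda$, and $\Phi$ converges on $|t|_p\le p^3$. Hence $\|\Phi\|\le p^{-M}\|\Phi\|_{p^3}\le p^{-M/2}$, and dividing by $Q$ gives \eqref{eq:approx}. For any $n\in\cA_c$ we have $|\Phi(n)|_p\le p^{-M/2}$, so $Q(n)\bv(n)=\bP(n)$ by \eqref{eq:baker}. Thus $\bE_c(n)=\bv(n)$ unless $Q(n)=0$.
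\end{proof}

\subsection{Removing the difference operator}
From now on, $c$ is a frequent polynomial supported on $\{i_0,\dots,i_m\}$. It depends on $N$, so \eqref{eq:approx} does not yet involve the fixed logarithm $\theta_0$. We solve a difference equation by following poles along integer translates, as in Abramov's method of rational summation \cite{Abr}.

\begin{lemma}\label{lem:telescope}
There is $\bE^*\in\Q(t)^\nu$, with entries of small size, such that $c(T)\bE^*=\bE_c$.
\end{lemma}
\begin{proof}
We may assume that $m\ge1$. Let $\beta=\#\cA/N$. Call $k\ge1$ \emph{popular} if $n,n+k\in\cA$ for at least $\beta^2N/16$ values of $n$. For $4/\beta\le W\le N$, cover $[0,N]$ by at most $2N/W$ disjoint intervals of $W$ integers. By Cauchy--Schwarz, at least $\beta^2NW/8$ pairs of distinct elements of $\cA$ share an interval. So there are at least $\beta^2W/16$ popular $k\le W$. In particular, we can find a small popular $k$ while avoiding any small number of prescribed values.

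For a small popular $k>H$, choose a nonzero $\tilde c\in\chi\Z[T]$ of small size supported on $\{i_1,\dots,i_m,k\}$. It is frequent, with $\#\cA_{\tilde c}\ge\beta^2N/16$. Its coefficient of $T^k$ is nonzero, by Lemmas \ref{lem:padic}(b) and \ref{lem:roots}. We also have
\begin{equation}\label{eq:commute}
\tilde c(T)\bE_c=c(T)\bE_{\tilde c}.
\end{equation}
Indeed, the difference $\Xi$ of the two sides has entries of small size, and $\|\theta\cdot\Xi\|\le\exp(-N^{\eta/2})$ by \eqref{eq:approx}. Clear denominators and apply \eqref{eq:baker} to the coefficient of each power of $t$.

Fix a small integer $J\ge H^4$ with $2J^{-1/5}<\beta^2/32$. Let $E$ be an entry of $\bE_c$, with denominator $Q$ of small size and of degree $D$. Fix $\rho\in\Qb$ and $a\ge1$. For $j\in\Z$ let $\alpha(j)$ be the coefficient of $(t-\rho-j)^{-a}$ in the partial fraction expansion of $E$. The operator $T$ acts on these coefficients by $(T\alpha)(j)=\alpha(j+1)$. There is a unique sequence $\gamma$ that vanishes for all sufficiently negative $j$ and satisfies $c(T)\gamma=\alpha$. By \eqref{eq:commute} and uniqueness, the corresponding coefficients of $\bE_{\tilde c}$ form the sequence $\tilde c(T)\gamma$.

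Divide the support of $\gamma$ into maximal \emph{runs}, within which consecutive elements differ by at most $H$. If a run begins at $j_0$, then $\alpha(j_0-\deg c)\ne0$. So there are at most $D$ runs. We claim that each has diameter at most $J$.

Otherwise, let the first run of larger diameter begin at $j_0$, and put
\[ \cJ:=\{0\le j\le J:\gamma(j_0+j)\ne0\}. \]
Then $\#\cJ\ge J/H\ge J^{3/4}$. Choose a small popular $k>J+H$ such that the interval $[j_0-k,\,j_0-k+J+H]$ meets no earlier run. This excludes at most $(D+1)(2J+H+1)$ values of $k$. For $j\in\cJ$, only the term in $T^k$ contributes to $(\tilde c(T)\gamma)(j_0-k+j)$, which is therefore nonzero. Thus an entry of $\bE_{\tilde c}$ has poles at all points of $\rho+j_0-k+\cJ$. By Lemma \ref{lem:sieve}, it is an integer at fewer than $\beta^2N/32$ integers in $[0,N]$. This contradicts Lemma \ref{lem:approx}, and the claim follows.

We may therefore form the finite sum of the terms $\gamma(j)(t-\rho-j)^{-a}$ over all $j$, all $a$, and representatives $\rho$ of $\Qb/\Z$. Its image under $c(T)$ differs from $E$ by a polynomial of small degree. That polynomial is the image under $c(T)$ of one whose degree is larger by at most $H$. So $c(T)E^*=E$ has a solution in $\Qb(t)$ with denominator $\prod_{j=0}^{J+H}Q(t-j)$ and with a numerator of small degree. The coefficients of the numerator satisfy a linear system over $\Z$ whose dimensions and logarithmic height are small. Cramer's rule gives a solution in $\Q(t)$ of small size.
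\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:padic}(b), $c$ has at most $m$ roots in $\mathbb D$, and by Lemma \ref{lem:roots} the factor $\chi$ accounts for $m$ of them. So $q:=c/\chi\in\Z[T]$ has no root in $\mathbb D$. In particular, $q(1)$ is a nonzero integer, and $\log|q(1)|$ is small. Lemmas \ref{lem:padic}(a), \ref{lem:approx} and \ref{lem:telescope} give
\[ |q(1)|_p\,\|\chi(T)(\lambda-\theta\cdot\bE^*)\|=\|c(T)\lambda-\theta\cdot\bE_c\|\le\exp(-N^{\eta/2}). \]
Write $\chi(T)\bE^*=\bP/Q$, where $Q,P_1,\dots,P_\nu\in\Z[t]$ have small size and no common root. The power series $Q\,\chi(T)\lambda-\theta\cdot\bP$ has norm at most $\exp(-N^{\eta/3})$. Evaluating it at $n_*$, we obtain
\[ |Q(n_*)\theta_0-\theta\cdot\bP(n_*)|_p\le\exp(-N^{\eta/3}). \]
The integer vector $(Q(n_*),\bP(n_*))$ is nonzero, and its entries are at most $\exp(N^{C\delta})$ in absolute value. When $C\delta<\eta/3$ and $N$ is large, this contradicts \eqref{eq:baker}. Hence $\#(\cN\cap[0,N])<N^{1-\delta}$ for all large $N$, and Proposition \ref{prop:red} completes the proof.
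\end{proof}

\end{document}
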